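\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,a4}

\newtheorem{thmi}{Theorem}
\newtheorem{cori}[thmi]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\hb}{{\rm H}_{\rm b}}
\newcommand{\cb}{{\rm C}_{\rm b}}
\newcommand{\Ss}{\mathcal S}
\newcommand{\Tt}{\mathcal T}
\newcommand{\Pp}{\mathcal P}
\newcommand{\Dd}{\mathcal D}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Lk}{\operatorname{Lk}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Isometry in relative bounded cohomology]
{A characterization of isometry in\\ relative bounded cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

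\begin{abstract}
We determine the spaces $Y$ for which $\hb^n(X,Y)\to\hb^n(X)$ is an isometric
isomorphism for every $X\supseteq Y$. The answer is an extension property of bounded
cocycles on the fundamental groups of $Y$. It holds for amenable groups and for many
non-amenable ones, to which Gromov's Equivalence Theorem therefore extends. Bounded
acyclicity does not suffice: in every degree at least $3$ it allows arbitrarily large
distortion of the seminorm.
\end{abstract}
\maketitle

\section{Introduction}

The geometric applications of bounded cohomology, starting with those of Gromov
\cite{Gromov}, depend on its seminorm, about which exact sequences give little
information. A basic example is the sequence of a pair,
\[
\cdots\longrightarrow\hb^{n-1}(Y)\longrightarrow\hb^n(X,Y)
\stackrel{j^n}{\longrightarrow}\hb^n(X)\longrightarrow\hb^n(Y)\longrightarrow\cdots .
\]
Throughout, coefficients are real and trivial, spaces and pairs are countable
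CW-complexes and CW-pairs, and groups are countable.

If $Y$ is boundedly acyclic, that is, if $\hb^k(Y)=0$ for all $k\geq1$, then $j^n$ is
an isomorphism for $n\geq2$. Bucher, Burger, Frigerio, Iozzi, Pagliantini and Pozzetti
\cite[Theorem 1]{BBFIPP} proved that it is isometric when all components of $Y$ have
amenable fundamental group; see also \cite{BBFIPP2}, and Kim and Kuessner \cite{KK} for
another proof. Capovilla \cite{Capovilla} showed that, for good pairs, amenable
components can also be removed isometrically in the presence of other components.
Li, L\"oh and Moraschini \cite{LLM} carried glueing results over from amenable to
boundedly acyclic groups, at the price of losing control of the norms.

We find the exact hypothesis on $Y$ under which the isometry holds. An
\emph{$n$-cocycle on a set} $\Omega$ will mean a bounded alternating function on
$\Omega^{n+1}$ whose homogeneous coboundary vanishes.

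\begin{defi}
Let $f$ be an invariant $n$-cocycle on a $\Gamma$-set $\Omega$. A \emph{null extension}
of $f$ is an invariant $n$-cocycle on $\Omega\sqcup\Gamma$ which equals $f$ on
$\Omega^{n+1}$ and vanishes on $\Gamma^{n+1}$. The group $\Gamma$ has \emph{property
$(E_n)$} if every invariant $n$-cocycle on a countable free $\Gamma$-set has a null
extension of the same $\ell^\infty$-norm.
\end{defi}

\begin{thmi}\label{thm:main}
For a space $Y$ and $n\geq2$, the following are equivalent:
\begin{enumerate}
\item $j^n\colon\hb^n(X,Y)\to\hb^n(X)$ is an isometric isomorphism for every connected
$X\supseteq Y$;
\item $\hb^{n-1}(Y)=0$, and the fundamental group of every component of $Y$ has
property $(E_n)$.
\end{enumerate}
Moreover, {\rm(1)} holds for all $n\geq2$ if and only if these groups have $(E_n)$ for
all $n\geq 2$.
\end{thmi}

The implication (2)$\Rightarrow$(1) is a short convexity argument
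(Section~\ref{sec:suff}). The converse takes most of the paper. It rests on a
reflection trick which almost preserves the norm of a cocycle
(Sections~\ref{sec:refl} and~\ref{sec:nec}).

\subsection*{Beyond amenability}
The class of groups that appears here is much larger than that of amenable groups.

\begin{thmi}\label{thm:examples}
Let $n\geq2$.
\begin{enumerate}
\item A group has $(E_n)$ if it is a quotient of a group with $(E_n)$, if it has a
co-amenable subgroup with $(E_n)$, or if each of its finite subsets lies in a subgroup
with $(E_n)$.
\item Amenable groups have $(E_n)$, and so does $A\wr\ZZ$ for every group $A$.
\item A group $\Gamma$ has $(E_2)$ if and only if $\hb^2(\Gamma)=0$.
\end{enumerate}
\end{thmi}

In particular $\Gamma$ has $(E_n)$ for all $n\geq 2$ if, for each finitely generated
$H\leq\Gamma$, some $t\in\Gamma$ satisfies $[H,t^pHt^{-p}]=1$ for all $p\geq1$. This
covers the commutator subgroup of Thompson's group $F$, hence $F$ itself. The bounded
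acyclicity of these examples is known from \cite{Monod,CFLM}. The case of quotients
uses the convex splitting of Monod and Zhou \cite{MZ}.

Gromov's seminorm $\|\cdot\|_1(\theta)$ on ${\rm H}_n(X,Y)$ is induced by
$c\mapsto\|c\|_1+\theta\|\partial c\|_1$, and is defined as a limit for $\theta=\infty$.
The proof of his Equivalence Theorem in \cite[Section 4]{BBFIPP} uses amenability only
through the fact that $j^n$ is an isometric isomorphism. It therefore gives:

\begin{cori}
If $X$ is connected and $Y\subseteq X$ satisfies condition {\rm(2)} of
Theorem~\ref{thm:main}, then the seminorm $\|\cdot\|_1(\theta)$ on ${\rm H}_n(X,Y)$ does
not depend on $\theta\in[0,\infty]$.
\end{cori}

\subsection*{Boundedly acyclic groups}
Part (3) of Theorem~\ref{thm:examples} suggests that $j^n$ might be isometric for every
boundedly acyclic $Y$. This fails in all higher degrees.

\begin{thmi}\label{thm:bac}
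For every $n\geq3$ and $D\geq1$ there is a boundedly acyclic group $\Gamma$ without
property $(E_n)$, and a pair $(X,Y)$ in which $Y$ consists of two $\pi_1$-injective
copies of $K(\Gamma,1)$, such that the inverse of $j^n$ has norm greater than $D$.
\end{thmi}

By Theorem~\ref{thm:main}, the isometry also fails for some pair with $Y=K(\Gamma,1)$.

\section{Null extensions and proof of Theorem~\ref{thm:examples}}\label{sec:null}

Cochains on sets are bounded and alternating, and we evaluate them on probability
measures by multilinearity. An equivariant map $\Omega'\to\Prob(\Omega)$ induces a
contracting morphism between the complexes of invariant cochains. Any two such
morphisms are homotopic through the alternated prism operator, which has norm at most
$n$ on $n$-cochains. In particular every non-empty free $\Gamma$-set computes
$\hb^\bullet(\Gamma)$ isometrically. Limits of cochains are pointwise, so that closed
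balls are compact.

We use Ivanov's theorem \cite{Ivanov} in the following form. Let $X$ be connected and
$G=\pi_1(X)$. There is a contracting $G$-morphism of complexes
\begin{equation}\label{eq:ivanov}
g\colon\cb^\bullet(\wt X)\longrightarrow\ell^\infty(G^{\bullet+1})
\end{equation}
extending the identity of $\RR$, and we may take its values to be alternating. For a
$G$-map $\psi$ from $\wt X$ to a free $G$-set, evaluation on the vertices of singular
simplices defines a contracting morphism $\psi^*$. It induces an isometric isomorphism
onto $\hb^\bullet(X)$, which does not depend on $\psi$. If the $G$-set is $G$, then
$\psi^*g$ is homotopic to the identity through bounded $G$-maps.

\begin{lemma}\label{lem:primitive}
If an invariant $n$-cocycle $f$ on a free $\Gamma$-set has a null extension $F$, then
$f=\delta b$ for an invariant $b$ with $\|b\|\leq n\|F\|$. If the fundamental groups of
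all components of $Y$ have $(E_n)$, then $\hb^n(Y)=0$.
\end{lemma}

\begin{proof}
For the first claim, apply the prism operator to the inclusion
$\Omega\to\Omega\sqcup\Gamma$ and to an equivariant map $\Omega\to\Gamma$.

For the second, join every component $Y_i$ to a new point by an arc. The resulting
space $X$ retracts onto each $Y_i$. Extend a bounded cocycle $c$ on $Y_i$ to $X$ by this
retraction. Then $c=\psi^*g(c)+\delta b$ with $\|b\|\leq C\|c\|$, where $C$ depends only
on $X$. By the first claim, $g(c)$ has a $\pi_1(Y_i)$-invariant primitive of norm at
most $n\|c\|$. So $c$ has a primitive on $Y_i$ of norm at most $(C+n)\|c\|$, uniformly
in $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
(1) Let $\Lambda\leq\Gamma$ have $(E_n)$ and let $f$ be a $\Gamma$-invariant cocycle on a
free $\Gamma$-set $\Omega$. Take a null extension to $\Omega\sqcup\Lambda$ of norm
$\|f\|$ and pull it back by a $\Lambda$-map $\Gamma\to\Lambda$. We obtain a
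$\Lambda$-invariant extension to $\Omega\sqcup\Gamma$ that vanishes on $\Gamma^{n+1}$. If
$\Lambda$ is co-amenable, average its translates with an invariant mean on
$\Gamma/\Lambda$. If $\Lambda$ can be chosen to contain larger and larger finite sets,
take a limit point. Either way the result is $\Gamma$-invariant.

Now let $\Gamma$ have $(E_n)$ and let $\Gamma\to Q$ be onto. By \cite[Theorem 2.1]{MZ}
there are means $\sigma_q$ on the fibres over the elements $q\in Q$ such that
$\int\varphi\,d\sigma_{qq'}=\iint\varphi(gg')\,d\sigma_{q'}(g')\,d\sigma_q(g)$ for all
$\varphi\in\ell^\infty(\Gamma)$. Pull back an invariant cocycle $f$ on $Q\times I$ to
$\Gamma\times I$, and let $F$ be a null extension of the same norm, defined on
$\Gamma\times(I\sqcup\{\infty\})$. To $((q_0,i_0),\dots,(q_n,i_n))$ assign the number
\[
\int\!\cdots\!\int F\big((1,i_0),(g_1,i_1),\dots,(g_1\cdots g_n,i_n)\big)\,
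d\sigma_{q_{n-1}^{-1}q_n}(g_n)\cdots d\sigma_{q_0^{-1}q_1}(g_1).
\]
As in \cite[Section 3]{MZ}, this operation commutes with the face maps. After
alternation it gives a null extension of $f$ of norm $\|f\|$.

(2) The trivial group has $(E_n)$: send the new point to any point of $\Omega$. By (1),
so do amenable groups.

Let $\Gamma=A\wr\langle t\rangle$. We use a finite version of the ergodicity argument of
\cite{Monod}. It suffices to find $\mu_L\in\Prob(\Gamma)$ such that
$f(\gamma_0\mu_L,\dots,\gamma_n\mu_L)\to0$ for all $\gamma_i\in\Gamma$ and all invariant
cochains $f$ on $\Gamma$. Indeed, fix $x\in\Omega$ and extend the identity of $\Omega$
to $\Omega\sqcup\Gamma$ by $\gamma\mapsto\gamma\mu_Lx$. Any limit point of the pull-backs
of a cocycle is then a null extension of the same norm.

Fix $\nu\in\Prob(A)$ of full support. Let $\mu=\mu_L$ be the law of $at^c$, where $c$ is
uniform in $[-L,L]$, and the coordinates of $a$ are independent of law $\nu$ on
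$[c-3L,c+3L]$ and trivial elsewhere. Then $\|t\mu-\mu\|_1\to0$. Write
$\gamma_i=a_it^{m_i}$ with all $a_i$ supported in $[-l,l]$. For fixed $s$, invariance
gives
\[
f(\gamma_0\mu,\dots,\gamma_n\mu)=f(t^sa_0t^{-s}\mu,\dots,t^sa_nt^{-s}\mu)+o(1)
=\int f\,\Delta_s\,d\mu^{n+1}+o(1).
\]
For large $L$ the density $\Delta_s$ depends only on the coordinates in $[s-l,s+l]$. The
densities with $s=(2l+1)j$, $1\leq j\leq J$, are independent, have mean $1$, and have a
common law which does not depend on $L$. Their average tends to $1$ in $L^1$ as
$J\to\infty$. Since $\int f\,d\mu^{n+1}=0$ by alternation, the claim follows.

(3) One direction is Lemma~\ref{lem:primitive}. Let $f=\delta b$ be a $2$-cocycle on
$\Omega$, with $b$ invariant and $\|f\|=1$. Put
$\varphi(y)=\sup\sum_{i=1}^m(b(x_{i-1},x_i)-1)$, the supremum being over all finite
sequences ending at $x_m=y$. This function is invariant, and $0\leq\varphi\leq\|b\|$
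because $\|\delta b\|=1$. Also $b'=b-\delta\varphi\leq1$, so $\|b'\|\leq1$ by
alternation. Extend $b'$ by zero to $\Omega\sqcup\Gamma$. Its coboundary is a null
extension of $f$ of norm $1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}: sufficiency}\label{sec:suff}

\begin{lemma}\label{lem:cosets}
Let $\Gamma\leq G$ have $(E_n)$. Every invariant $n$-cocycle $f$ on a countable free
$G$-set $\Omega$ extends to a $G$-invariant cocycle on $\Omega\sqcup G$ which has the
same norm and vanishes on $\Gamma^{n+1}$.
\end{lemma}

\begin{proof}
Put $V=\Omega\sqcup G$, and let $F$ be a $G$-invariant extension of $f$ to $V$ of the
same norm, for instance the pull-back by an equivariant retraction. Regard $V$ as a
$\Gamma$-set and take a null extension of $F$ to $V\sqcup\Gamma$ of the same norm. Pull
it back by the map which moves $\Gamma\subseteq V$ to the new copy of $\Gamma$ and fixes
all other points. This gives a $\Gamma$-invariant cocycle $F_1$ on $V$ with
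$\|F_1\|\leq\|f\|$. It vanishes on $\Gamma^{n+1}$ and agrees with $F$ on tuples that miss
$\Gamma$. Set
\[
F'=F+\frac1{n+1}\sum_{g\Gamma\in G/\Gamma}(gF_1-F).
\]
A tuple meets at most $n+1$ cosets, so the value of $F'$ on it is a convex combination
of values of $F$ and of the $gF_1$. Thus $F'$ is again a $G$-invariant cocycle extending
$f$ with the same norm, and $F'=\frac n{n+1}F$ on $\Gamma^{n+1}$. Iterate and take a
limit point.
\end{proof}

Assume (2), and let $X\supseteq Y$ be connected, with $G=\pi_1(X)$. For each component
$Y_i$, $i\in I$, choose a component $\check Y_i$ of its preimage in $\wt X$. Its
stabilizer $\Gamma_i$ is a quotient of $\pi_1(Y_i)$, so it has $(E_n)$.

Let $f$ be an invariant cocycle on $G$ representing $\alpha\in\hb^n(X)$. Applying
Lemma~\ref{lem:cosets} to one $\Gamma_i$ after another, we extend $f$ with the same norm
to an invariant cocycle $F$ on $G\sqcup(G\times I)$ which vanishes on each
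$(\Gamma_i\times\{i\})^{n+1}$. Choose a $G$-map $\psi$ from $\wt X$ to this set with
$\psi(\check Y_i)\subseteq\Gamma_i\times\{i\}$. Then $\psi^*F$ is a relative cocycle of
norm at most $\|f\|$ whose class maps to $\alpha$. The map $j^n$ is contracting, and it
is injective because $\hb^{n-1}(Y)=0$. This proves (1).

The last sentence of Theorem~\ref{thm:main} follows from the equivalence of (1) and
(2), together with Lemma~\ref{lem:primitive} and the vanishing of $\hb^1$.

\section{A reflection trick for bounded cocycles}\label{sec:refl}

Property $(E_n)$ concerns a given cocycle, whereas the isometry of $j^n$ allows us to
change the cocycle by a coboundary. We will suppress such changes by adding
reflections, in the spirit of Davis \cite{Davis}.

Let $n\geq3$ and let $\Omega$ be a countable free $\Gamma$-set with more than $n$
elements. Let $\Ss$ be a non-empty invariant family of $n$-element subsets of $\Omega$,
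with $\Ss/\Gamma$ finite, each member of which meets every orbit at most once. A
\emph{selection} is a random family of points $\xi(\tau)\in\tau$, $\tau\in\Ss$, with
$\Gamma$-invariant law, such that each value of $\xi(\tau)$ has probability at most
$1/2$ and the sets $\tau\smallsetminus\{\xi(\tau)\}$ are pairwise distinct.

\begin{prop}\label{prop:refl}
Suppose that $\Ss$ admits a selection. Let $f$ be an invariant $n$-cocycle on $\Omega$
with $\|f\|\leq1$, and let $\eta>0$. Then there are a group $G\geq\Gamma$, a character
$\sgn\colon G\to\{\pm1\}$ trivial on $\Gamma$, a countable $G$-set $Z\supseteq\Omega$
with finite stabilizers, and a cocycle $F$ on $Z$ such that:
\begin{enumerate}
\item every $\tau\in\Ss$ is fixed pointwise by an involution $s_\tau$ of sign $-1$;
\item $F$ extends $f$, $\|F\|\leq1+\eta$, and $gF=\sgn(g)F$ for all $g\in G$.
\end{enumerate}
\end{prop}

As in \cite{BBFIPP2}, the cocycle $F$ will be a sum of copies of $f$ composed with
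projections. We first define projections for freely generated reflections, where
stabilizers may be infinite. We then pass to a quotient with finite stabilizers and
show that the projections survive up to a small error. Below, $C$ denotes constants
that depend only on $n$.

\subsection*{The tree of chambers}
Let $W$ be the free product of groups $\langle s_\tau\rangle$ of order two,
$\tau\in\Ss$, and let $\sgn(s_\tau)=-1$. For $\sigma\subseteq\Omega$ put
$W_\sigma=\langle s_\tau:\tau\supseteq\sigma\rangle$. The group $W\rtimes\Gamma$ acts on
$\wt Z=\bigsqcup_{x\in\Omega}W/W_x\supseteq\Omega$. Points of $W/W_x$ are the vertices of
\emph{type} $x$. For $w\in W$, the sets $w\Omega$ are \emph{chambers} and the sets
$w\tau$ are \emph{mirrors}. Chambers and mirrors are the nodes and edges of a tree, the
Cayley graph of $W$. The chambers containing a given set $\sigma$ of vertices form a
subtree $\St(\sigma)$.

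Make $\wt Z$ a graph by joining vertices that lie in a common chamber. By the Helly
property of trees, every finite clique lies in a chamber. A path from one side of a
mirror to the other meets that mirror.

For a vertex $y$ outside a chamber $v$, the \emph{gallery} from $y$ to $v$ is the
geodesic $v_0,\dots,v_m=v$ from $\St(y)$ to $v$ in the tree. Its mirrors are
$\tau_j=v_{j-1}\cap v_j$. A vertex $x$ of these mirrors determines the interval
$I_x=[a_x,b_x]=\{j:x\in\tau_j\}$. A path from $y$ to $v$ is \emph{direct} if it has no
chords and only its last vertex lies in $v$. A shortest path from $y$ to $v$ avoiding a
given set is direct. If $y,x_1,\dots,x_l$ is direct, then all $x_i$ lie in mirrors of the
gallery, since any excursion could be cut short within a chamber $v_j$. The absence of
chords then gives
\begin{equation}\label{eq:direct}
b_{x_1}<\dots<b_{x_l}=m,\qquad I_{x_1}\cup\dots\cup I_{x_i}=[1,b_{x_i}].
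\end{equation}

\begin{lemma}\label{lem:intervals}
Consider a finite family of intervals of positive integers covering each integer at most
$n$ times. There are at most $\binom{L+n}{n}$ integers $j\geq0$ such that $[1,j]$ is a
union of at most $L$ members of the family.
\end{lemma}

\begin{proof}
This is clear if $n=0$, if $L=0$, or if no member contains $1$. Otherwise let $[1,b]$ be
a longest member containing $1$. For $j<b$ this member is not used, so induction gives
at most $\binom{L+n-1}{n-1}$ such values. For $j\geq b$, the interval $[b+1,j]$ is a
union of at most $L-1$ members truncated to $[b+1,\infty)$. This gives at most
$\binom{L-1+n}{n}$ values.
\end{proof}

Enlarge each chamber $v$ to a set $\hat v$ by adding a \emph{virtual point} $o_{v,\tau}$
for each of its mirrors $\tau$. Transport $f$ and $\xi$ to $v$. Define a cocycle $f_v$ on
$\hat v$ by replacing every $o_{v,\tau}$ by $\xi(\tau)$ and taking the expectation of
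$f$. Then $\|f_v\|\leq1$, and for every $(n-1)$-tuple $\rho$ in $\tau$ we have:
\begin{enumerate}
\item[(a)] $f_v$ vanishes on tuples contained in $\tau\cup\{o_{v,\tau}\}$;
\item[(b)] $|f_v(\rho,o_{v,\tau},u)|\leq1/2$ for all $u\in\hat v$;
\item[(c)] $f_v(\rho,o_{v,\tau},o_{v,\tau'})=0$ if $\rho$ also lies in $\tau'$.
\end{enumerate}

Fix $\varepsilon>0$, small in terms of $n$. For each chamber $v$ and each unordered pair
of distinct mirrors $\tau,\tau'$ of $v$, choose independently an element
$\omega(v,\tau,\tau')$ of $(\tau\cap\tau')\sqcup\{*\}$, giving probability $\varepsilon$
to each vertex. A \emph{particle} travels along the tree without backtracking and has a
position in $\hat v$ for each chamber $v$ it visits. When it passes from $v$ to $v'$
through the mirror $\tau'$, it moves as follows:
\begin{itemize}
\item from a vertex of $\tau'$, it does not move;
\item from any other vertex, it is \emph{released} to $o_{v',\tau'}$;
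\item from $o_{v,\tau}$, it is \emph{captured} by $\omega(v,\tau,\tau')$ if this is a
vertex, and it moves to $o_{v',\tau'}$ otherwise.
\end{itemize}
Particles that meet stay together as they travel on. Let $P_v(y)\in\Prob(\hat v)$ be the
law of the position in $\hat v$ of a particle started at $y$. It does not depend on the
chamber of $\St(y)$ in which the particle starts.

\begin{lemma}\label{lem:tree}
For all $y_0,\dots,y_n\in\wt Z$ we have
$\sum_v|f_v(P_v(y_0),\dots,P_v(y_n))|\leq1+C\varepsilon$.
\end{lemma}

\begin{proof}
Start the $i$-th particle in a chamber $c_i\ni y_i$, using the same $\omega$ for all $i$.
Let $u_i(v)$ be its position in $\hat v$, and put $t_v=|f_v(u_0(v),\dots,u_n(v))|$. It
suffices to bound $\sum_v\EE t_v$. By (a), $t_v=0$ outside the subtree $T$ spanned by
the $c_i$.

Call the $c_i$ and the branch points of $T$ \emph{special}; there are at most $C$ of
them. At any other chamber of $T$, the particles arrive in two non-empty \emph{teams},
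one from each side. Call $v\in T$ \emph{marked} if $\omega(v,\tau,\tau')\neq*$ for two
edges $\tau,\tau'$ of $T$. This event has probability at most $C\varepsilon$ and is
independent of $t_v$. So it suffices to bound the expected sum of $t_v$ over unmarked
chambers. Call a marked chamber \emph{bad} if it is special, or if a team of at least
two particles arrives there in distinct positions and one of them is released.

\emph{Step 1: the expected number of bad chambers is at most $C\varepsilon$.}
Follow a team of at least two particles along a maximal segment of non-special chambers,
and stop when two members meet. Let $B$ be the number of marked chambers with a release,
and $A$ the number of captures in chambers without a release. During a capture of the
latter kind, another member sits in the intersection of the two mirrors. Such a capture
therefore causes a meeting with conditional probability at least $1/n$, and $\EE A\leq n$.
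A particle is captured between any two of its releases, so there are at most $n+1+A+B$
releases. Whether a release occurs in a chamber is decided before $\omega$ is read there.
Hence $\EE B\leq n\varepsilon(2n+1+\EE B)$, which proves the step.

Removing the bad chambers cuts $T$ into at most $1+C\varepsilon$ components on average.
It remains to show that the unmarked chambers of one component contribute at most $1$.
Let $v\neq v'$ be two of them with $t_v,t_{v'}\neq0$. The positions are then pairwise
distinct in $\hat v$, and also in $\hat v'$.

\emph{Step 2: no chamber between $v$ and $v'$ is marked.}
Otherwise let $c$ be the marked one nearest to $v$, and let $\sigma$ be the intersection
of its two mirrors in $T$, so that $|\sigma|\leq n-1$. Both teams arrive at $c$ and leave
$c$ in distinct positions. Since $c$ is not bad, a team with at least two members has no
release, and so it leaves inside $\sigma$. It thus has at most $n-1$ members, and the
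other team has at least two. Let $p$ particles come from the side of $v$. At least $p-1$
of them arrive in $\sigma$, and the other $n+1-p$ particles leave inside $\sigma$. So a
particle of the first team arrives at a vertex $x$ at which a particle of the second team
leaves. There are no captures in $[v,c)$. Hence the first particle has been at $x$ since
the chamber where it joined $[v,c]$, and the second one meets it there. The two have the
same position in $\hat v$, a contradiction.

\emph{Step 3.} Let $\tau$ and $\tau'$ be the first and last mirrors of $[v,v']$. As there
are no captures in $[v,v']$, each particle satisfies at least one of
\[
u_i(v)=o_{v,\tau},\qquad u_i(v')=o_{v',\tau'},\qquad u_i(v)=u_i(v')\in\tau\cap\tau' .
\]
Each of the first two conditions holds for at most one particle. By (a), each holds for
exactly one, and these two particles are different. The remaining $n-1$ particles lie in
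$\tau\cap\tau'$, so $t_v,t_{v'}\leq1/2$ by (b).

Suppose there is a third such chamber $v''$. If one of the three lies between the other
two, its term vanishes by (c). Otherwise each sees the other two through a single mirror.
The particle with $u_i(v)\notin\tau\cup\{o_{v,\tau}\}$ then satisfies both of the first
two conditions for the pair $v',v''$, which is impossible.
\end{proof}

\begin{lemma}\label{lem:forget}
If $z$ lies on a geodesic from $y$ to $v$ and $d(z,v)=r\geq1$, then
$\|P_v(y)-P_v(z)\|_1\leq2(1-1/n)^{r-1}$.
\end{lemma}

\begin{proof}
Both particles traverse the gallery from $z$ to $v$. Suppose they have just crossed
$\tau_j$, and let $\tau_{j'}$ be the first later mirror disjoint from $\tau_j$. We claim
that they meet by the time they cross $\tau_{j'}$ with probability at least $1/n$. Wait
until one of them is virtual. If they have not met, the other is at a vertex
$x\in\tau_j$. If a capture occurs before the release from $x$, then the first such
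capture is by $x$ with probability at least $1/n$. Otherwise they meet at that release
with probability at least $1-n\varepsilon\geq1/n$. Since $d(\tau_1,v)=r-1$ and
$d(\tau_{j'},v)\geq d(\tau_j,v)-1$, the claim applies $r-1$ times in succession.
\end{proof}

\subsection*{A quotient with finite stabilizers}
We use Otto's theorem that every finite group generated by involutions is covered by a
finite one without short coset cycles \cite{Otto,Otto2}. Applied to $(\ZZ/2)^E$, it reads
as follows. For each finite set $E$ and each $k$, there is a finite group $Q$ generated
by distinct involutions $e\in E$, with a character sending all of them to $-1$, whose
subgroups $Q_\alpha=\langle\alpha\rangle$, $\alpha\subseteq E$, satisfy:
\begin{enumerate}
\item[(i)] $Q_\alpha\cap Q_\beta=Q_{\alpha\cap\beta}$;
\item[(ii)] if $3\leq m\leq k$ and $(C_i)_{i\in\ZZ/m}$ are left cosets of such subgroups
with $C_i\cap C_{i+1}\neq\emptyset$ for all $i$, then three consecutive ones have a
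common element.
\end{enumerate}

Take $E=\Ss/\Gamma$, and let $\varphi\colon W\to Q$ be the natural map. Let $N$ be the
normal closure in $W$ of the groups $W_x\cap\ker\varphi$, $x\in\Omega$. It is
$\Gamma$-invariant and contained in $\ker\sgn$. Put
\[
G=(W/N)\rtimes\Gamma,\qquad Z=\wt Z/N .
\]
The set $Z$ inherits chambers, mirrors, adjacency and the cocycles $f_v$. Chambers embed
in $Z$, since $N$ preserves types. The stabilizer of $x\in\Omega$ in $G$ is isomorphic to
$\varphi(W_x)$, so it is finite. A \emph{lift} of $U\subseteq Z$ is a section
$U\to\wt Z$ which preserves adjacency.

The next lemma uses the disc diagrams of systolic geometry \cite{JS}. Recall that a graph
is \emph{chordal} if every cycle of length at least $4$ has a chord.

\begin{lemma}\label{lem:lift}
Let $M\geq1$ and $k=3M+5$.
\begin{enumerate}
\item The lifts of a finite non-empty clique of $Z$ form a single $N$-orbit. This orbit
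is free if the clique has at least $n$ vertices.
\item Every connected set of vertices which is a union of at most $M$ geodesics spans a
chordal graph and has a lift.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\wt\Dd$ be the clique complex of $\wt Z$, and let $\Dd=\wt\Dd/N$. This is a complex
of simplices which a priori need not be simplicial. The complex $\wt\Dd$ is a tree of
simplices, and $N$ is generated by elements with fixed points. So $\Dd$ is simply
connected \cite{Armstrong}.

The members of $\Ss$ containing a given $x\in\Omega$ inject into $E$. By (i), the link of
$x$ in $\Dd$ is therefore the nerve of the family of cosets of the groups
$\varphi(W_{\{x,x'\}})$, $x'\neq x$, in $\varphi(W_x)$. By (i) and (ii), it is a flag
simplicial complex with no chordless cycle of length between $4$ and $k$. A closed path
of length $2\leq d\leq k$ in a link can thus be filled there with at most $d-2$
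triangles.

Fill a simple closed edge path of length $l$ in $\Dd$ by a disc diagram with as few
triangles as possible. By the above, all interior vertices have degree greater than $k$.
Euler's formula gives
\[
\sum_{\rm interior}(6-\deg)+\sum_{\rm boundary}(4-\deg)=6 .
\]
The second sum is at most $2l$. Hence $l=2$ is impossible, and for $l=3$ the diagram is a
single triangle. Since the links are flag and simplicial, so is $\Dd$. This proves the
first part of (1). For the second, note that $W_\sigma$ contains no non-trivial element
of sign $+1$ when $|\sigma|\geq n$.

The same formula, applied to subdiscs, shows that the diagram has no double edges. If its
boundary is a chordless cycle with $l\geq4$, then it has interior vertices. By planarity,
one of them has at most five interior neighbours, hence more than $3M$ neighbours on the
boundary. But a vertex has at most three neighbours on a geodesic. This proves
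chordality.

Finally, the vertices of a finite connected chordal graph can be ordered, starting with
any given clique, so that the earlier neighbours of each vertex but the first form a
non-empty clique. By (1), we can lift the vertices one at a time in this order.
\end{proof}

\subsection*{Projections in the quotient}
Fix a large integer $r$ and put $R=3^nr$. We say that a quantity is \emph{negligible} if
it is bounded by a polynomial in $r$ times $\lambda^r$, where the polynomial and
$\lambda<1$ depend only on $n$ and $\varepsilon$.

Every set that we lift below is a union of a number of geodesics which is bounded in
terms of $n$ and $r$; single vertices count as geodesics. We choose $M$ larger than all
these bounds. To lift a chamber $v$ along with a set, we add $n+1$ of its vertices to the
set. Their lifts determine a chamber $\tilde v$, and a lifted vertex lies in $\tilde v$
exactly when it comes from $v$. Geodesics and direct paths lift to geodesics and direct
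paths. We regard $P_{\tilde v}(\tilde z)$ as a measure on $\hat v$.

Suppose that $d(z,v)\leq r$. Let $U(z,v)$ be the union of all direct paths of length at
most $R$ from $z$ to $v$; it is $\{z\}$ if $z\in v$. This set has at most
$K=1+n\binom{R+n}{n}$ vertices. Otherwise, lifting $K+1$ such paths would contradict
\eqref{eq:direct} and Lemma~\ref{lem:intervals}. Let $U^+(z,v)$ be the union of $U(z,v)$
with $n+1$ chosen vertices of $v$. Since $G$ acts freely on the pairs $(z,v)$, we can make
this choice, and those in the next proof, equivariantly.

\begin{lemma}\label{lem:q}
There is a measure $q_v(z)\in\Prob(\hat v)$, supported on vertices of $U(z,v)$ and on
points $o_{v,\tau}$ with $\tau\subseteq U(z,v)$, such that
$\|q_v(z)-P_{\tilde v}(\tilde z)\|_1$ is negligible for every lift of $U^+(z,v)$.
\end{lemma}

\begin{proof}
We may assume that $z\notin v$. For $\sigma\subseteq Z$, let $\ell(\sigma)\leq\infty$ be
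the least length of a path from $z$ to $v$ that avoids $\sigma$.

\emph{Claim.} Every clique $\sigma'\subseteq U^+(z,v)$ with $|\sigma'|\leq n-1$ and
$\ell(\sigma')>R$ contains a non-empty $\sigma$ with the following property. For every
lift, $P_{\tilde v}(\tilde z)$ is negligibly close to $P_{\tilde v}(h)$, where
$h\in\Prob(\tilde\sigma)$ depends only on $(\tilde z,\tilde\sigma)$, and does so
$N$-equivariantly.

Choose $\sigma\subseteq\sigma'$ minimal subject to $\ell(\sigma)>L:=3^{|\sigma|}r$. It is
not empty. If $z\in\sigma$, then $\sigma=\{z\}$ and the claim is trivial; so let
$z\notin\sigma$. By minimality, for each $x\in\sigma$ there is a direct path $\gamma_x$ of
length at most $L/3$ which meets $\sigma$ exactly in $x$. These paths lie in $U(z,v)$.
Hence every vertex of $\tilde\sigma$ lies in a mirror of the gallery $v_0,\dots,v_m$ from
$\tilde z$ to $\tilde v$, and $\St(\tilde\sigma)$ meets this gallery in a segment
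$v_e,\dots,v_b$.

Choose $x$ with $a_{\tilde x}=e+1$. Then $\tilde\gamma_x$ reaches $v_e$ before it reaches
$\tilde x$, since it must cross $\tau_e$ if $e>0$. Likewise, if $b<m$ and
$b_{\tilde x}=b$, then $\tilde\gamma_x$ visits $\tau_{b+1}\subseteq v_b$ after
$\tilde x$. So we can go from $\tilde z$ to $v_e$, and from $v_b$ to $\tilde v$, by paths
of length at most $L/3$ whose projections avoid $\sigma$. Since $\ell(\sigma)>L$, this
forces $e<b$.

Let $u_j\in\hat v_j$ be the positions of a particle started at $\tilde z$. Suppose that
$u_b\notin\tilde\sigma$. Then none of $u_{e+1},\dots,u_b$ lies in $\tilde\sigma$. Let $J$
of them be virtual, and replace each virtual $u_j$ by a vertex of
$\tau_j\smallsetminus\tilde\sigma$. We get a path of length at most $2J$ from $v_e$ to
$v_b$. It runs in chambers that contain $\tilde\sigma$, so its projection avoids
$\sigma$. Therefore $L<2L/3+2+2J$, and more than $r/2-2$ of the positions $u_j$ with
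$e<j<b$ are virtual. From each such position, the particle is captured by $\tilde\sigma$
with probability at least $\varepsilon$. So $u_b\notin\tilde\sigma$ has probability at
most $(1-\varepsilon)^{r/2-2}$.

Captures in $v_j$, $e<j<b$, treat all vertices of $\tilde\sigma$ alike. Hence the law of
$u_b$ is negligibly close to the measure $h$ obtained from the law of $u_{e+1}$ by
spreading the mass outside $\tilde\sigma$ uniformly over $\tilde\sigma$. If
$\St(\tilde z)$ meets $\St(\tilde\sigma)$, then $e=0$ and $h$ is uniform. Otherwise $v_e$
is the chamber of $\St(\tilde\sigma)$ nearest to $\St(\tilde z)$, and $u_{e+1}$ equals a
given $x\in\tilde\sigma$ with probability
\[
P_{v_e}(\tilde z)(x)+\varepsilon\,{\bf1}_{\tau_e}(x)\,P_{v_e}(\tilde z)(o_{v_e,\tau_e}).
\]
Thus $h$ depends only on $(\tilde z,\tilde\sigma)$, and the claim is proved.

We now compare two lifts $s$ and $s'$. Order $U^+(z,v)$ as at the end of the proof of
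Lemma~\ref{lem:lift}, starting with its vertices in $v$. After translating by $N$, the
two lifts agree on these. Let $x$ be the first vertex at which they differ, and let
$\sigma'$ be the clique of its earlier neighbours. Some $g\in N$ fixes $s(\sigma')$ and
sends $s(x)$ to $s'(x)$. Since $g\neq1$, we have $|\sigma'|\leq n-1$.

The component $B$ of $x$ in $U^+(z,v)\smallsetminus\sigma'$ contains no vertex earlier
than $x$, because the latest vertex of a chordless path is one of its ends. Replacing $s$
by $gs$ on $B$ gives a lift which agrees with $s'$ up to and including $x$. If
$z\notin B$, this does not change $P_{\tilde v}(\tilde z)$. If $z\in B$, then
$\ell(\sigma')>R$, and the change is negligible by the claim, since $g$ fixes $h$. After
at most $K$ such steps we reach $s'$. So $P_{\tilde v}(\tilde z)$ is independent of the
lift up to a negligible error.

It remains to adjust the support. Fix one lift. The set $\sigma'=U(z,v)\cap v$ lifts into
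the last mirror $\tau_m$. If it lifts onto $\tau_m$, take
$q_v(z)=P_{\tilde v}(\tilde z)$. Otherwise the claim applies to $\sigma'$, and we take
$q_v(z)=h$.
\end{proof}

For distant points we average over geodesics, following an idea of Mineyev
\cite{Mineyev}. A \emph{parent} of $y\notin v$ is a neighbour of $y$ that is closer to
$v$. There are at most $n$ parents, since after lifting they lie in $\tau_1$ by
\eqref{eq:direct}. Starting from $y$, pass to a uniformly chosen parent as long as the
distance to $v$ exceeds $r$. Call the final vertex $z$ an \emph{ancestor} of $y$, and put
$p_v(y)=\EE\,q_v(z)$.

\begin{lemma}\label{lem:decay}
If $m=d(y,v)+d(y',v)-d(y,y')$, then
$\|p_v(y)-p_v(y')\|_1\leq2(1-n^{-2})^{m/2-r-1}$.
\end{lemma}

\begin{proof}
A geodesic from $y$ to $y'$ stays at distance at least $m/2$ from $v$. Take geodesics from
$y$ and from $y'$ to $v$, and let $u_j$ and $u_j'$ be their vertices at distance $j<m/2$
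from $v$. For $j\geq1$, these two vertices are joined both through vertices farther from
$v$ and through vertices closer to $v$. By chordality they are equal or adjacent, as they
also are for $j=0$. Chordality applied to $u_j,u_j',u_{j-1}',u_{j-1}$ now shows that $u_j$
and $u_j'$ have a common parent. So the two random descents can be coupled to merge with
probability at least $n^{-2}$ from each level $j$ with $r<j<m/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:refl}]
Put $\sgn(w\Omega)=\sgn(w)$ and
\[
F(y_0,\dots,y_n)=\sum_v\sgn(v)\,f_v(p_v(y_0),\dots,p_v(y_n)),
\]
where $v$ runs over the chambers of $Z$. Once the sum is known to converge absolutely,
$F$ is a cocycle with the required equivariance.

Fix $y_0,\dots,y_n$. Call $v$ \emph{active} if there are ancestors $z_i$ of the $y_i$ and
pairwise distinct vertices $x_i\in U(z_i,v)\cap v$. By the support condition in
Lemma~\ref{lem:q}, only active chambers contribute. Lift an active chamber together with
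geodesics from $y_i$ through $z_i$ to $v$, and with direct paths of length at most $R$
from $z_i$ to $x_i$. Then
\begin{equation}\label{eq:active}
x_i=y_i,\quad\text{or $\tilde x_i$ lies in the last mirror of the gallery from
$\tilde y_i$ to $\tilde v$.}
\end{equation}
Suppose that all $y_i$ lie in a chamber $v'\neq v$, and lift $v'$ as well. Then all
$\tilde x_i$ lie in the mirror of $\tilde v$ facing $\tilde v'$, which is impossible. So if
the $y_i$ lie in one chamber, no other chamber is active. In particular $F$ extends $f$.
From now on assume that the $y_i$ do not lie in one chamber.

We claim that at most $K'=(n+1)^2\binom{R+n}{n}$ active chambers have a given vector of
distances $(d(y_i,v))_i$. Suppose that there are $K'+1$ of them, and lift them
simultaneously as above. For each such $v$, choose $l$ with $y_l\notin v$. Then choose $i$
such that $\tilde x_i$ is not in the mirror of $\tilde v$ facing $\tilde y_l$. By
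\eqref{eq:active}, $\tilde v$ is a chamber $v_j$ of the geodesic $v_0,v_1,\dots$ from
$\St(\tilde y_i)$ to $\St(\tilde y_l)$, and it is the last one containing $\tilde x_i$.
Put $t=d(y_i,v)$. If $t=0$, then $j=0$. Otherwise let $j_0$ be the last index with
$d(\tilde y_i,v_{j_0})\leq\max(t-r,0)$. Then $j_0<j$, and $\tilde z_i$ lies in no chamber
of this geodesic after $v_{j_0}$. Apply \eqref{eq:direct} to the path from $\tilde z_i$ to
$\tilde x_i$. It shows that $[j_0+1,j]$ is a union of at most $R$ of the intervals $I_x$ of
this geodesic, truncated to $[j_0+1,\infty)$. The index $j_0$ depends only on $i$, $l$
and $t$. Lemma~\ref{lem:intervals} thus leaves at most $\binom{R+n}{n}$ values of $j$ for
each pair $(i,l)$, and the claim follows.

Put $m(v)=\max_{i\neq l}\big(d(y_i,v)+d(y_l,v)-d(y_i,y_l)\big)$. The integers in this
maximum are at least $-1$, and together they determine the vector of distances. So at
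most $K'(m+2)^{C}$ active chambers have $m(v)\leq m$. By Lemma~\ref{lem:decay} and
alternation, the terms with $m(v)>4r$ have total absolute value at most
\[
\sum_{m>4r}2K'(m+2)^{C}(1-n^{-2})^{m/4-1},
\]
which is negligible.

The number of active chambers with $m(v)\leq4r$ is bounded by a polynomial in $r$. For
each of them, fix any ancestors $z_{i,v}$ of the $y_i$. Lift simultaneously all the sets
$U^+(z_{i,v},v)$ and geodesics from $y_i$ through $z_{i,v}$ to $v$. By
Lemmas~\ref{lem:q} and~\ref{lem:forget}, $q_v(z_{i,v})$ is negligibly close to
$P_{\tilde v}(\tilde y_i)$. By Lemma~\ref{lem:tree}, the sum of
$|f_v(q_v(z_{0,v}),\dots,q_v(z_{n,v}))|$ over these chambers is at most $1+C\varepsilon$
plus a negligible term. Averaging over the ancestors gives the same bound with $p_v(y_i)$
in place of $q_v(z_{i,v})$.

We obtain $\|F\|\leq1+\eta$ by choosing first $\varepsilon$, then $r$, and finally $M$.
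\end{proof}

\section{Proof of Theorem~\ref{thm:main}: necessity}\label{sec:nec}

\begin{prop}\label{prop:test}
Let $n\geq3$, and let $Y_1,Y_2$ be connected spaces with fundamental group $\Gamma$. Let
$f$ be an invariant $n$-cocycle with $\|f\|\leq1$ on a countable free $\Gamma$-set
$\Omega$. Let $\Tt_0\subseteq\Omega^n$ be finite and non-empty, and let $\eta>0$. There
are a connected space $X$ containing $Y_1\sqcup Y_2$ $\pi_1$-injectively, and a class
$\alpha\in\hb^n(X)$ with $\|\alpha\|\leq1+\eta$, with the following property.

If $\alpha$ has a preimage of seminorm less than $D$ in $\hb^n(X,Y_1)$, then there are
invariant cocycles $f_1,f_2$ and an invariant cochain $\beta$ on $\Omega$ such that
\[
f+\delta\beta=\tfrac12(f_1+f_2),\qquad\|f_1\|,\|f_2\|\leq D,\qquad
|\beta|\leq D-1\ \text{ on }\Tt_0,
\]
and $f_1$ has a null extension of norm at most $D$. If $\alpha$ has such a preimage in
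$\hb^n(X,Y_1\sqcup Y_2)$, then $f_2$ can be taken to have one as well.
\end{prop}

\begin{proof}
\emph{Step 1: the mirrors.} Pull $f$ back to $\Omega_1=\Omega\times\{0,\dots,n+1\}$. Let
$\Tt$ be the set of oriented $n$-element subsets of $\Omega_1$ which have distinct second
coordinates and which, in some order, project to a tuple in $\Gamma\Tt_0$. Both
orientations of each subset are included. Add a point $t_\tau$ for each $\tau\in\Tt$, to
obtain a free $\Gamma$-set $\Omega_2$.

Let $\bar\tau$ be the uniform measure on $\tau$. Let $\pi$ fix $\Omega_1$ and send each
$t_\tau$ to $\bar\tau$. Let $\pi_\tau$ fix $\tau\cup\{t_\tau\}$ and send all other points
to $\bar\tau$. Let $e_\tau$ be the $n$-cocycle on $\tau\cup\{t_\tau\}$ with
$e_\tau(t_\tau,\tau)=1$. Put
\[
f^+=\pi^*f+\sum_{\tau\in\Tt}\pi_\tau^*e_\tau .
\]
The term $\pi_\tau^*e_\tau$ can be non-zero only on tuples consisting of $t_\tau$, of
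$n-1$ points of $\tau$, and of one more point $u$. If $u$ is the remaining point of
$\tau$, all other terms vanish. If $u\notin\tau$, at most three terms are non-zero, each
of absolute value at most $1/n$. So $f^+$ is an invariant cocycle extending $f$, with
$\|f^+\|\leq1$ and $f^+(t_\tau,\tau)=1$.

Let $\Ss$ consist of the sets $(\tau\smallsetminus\{x\})\cup\{t_\tau\}$ with
$x\in\tau\in\Tt$. For each $\tau$ choose independently a uniform $n$-cycle $\kappa_\tau$
on $\tau$, and select the point $\kappa_\tau(x)$ in this set. Since $n\geq3$, this is a
selection. Apply Proposition~\ref{prop:refl} to $\Omega_2$, $\Ss$ and $f^+$, to obtain
$G$, $Z$ and $F$.

\emph{Step 2: the pair.} Let $G^+=\ker\sgn$, and let $s$ be one of the reflections. Let
$X$ be the mapping cylinder of a cellular map $Y_1\sqcup Y_2\to K(G^+,1)$ which identifies
the two fundamental groups with $\Gamma$ and $s\Gamma s$. As stabilizers are finite, there
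are a free $G$-set $V$ and an equivariant surjection $V\to Z$ with finite fibres. The
pull-back of $F$ to $V$ defines $\alpha$.

Since $\wt X$ is contractible, we can assign singular simplices of $\wt X$ to tuples in
$V$, $G^+$-equivariantly and compatibly with faces. Let $c$ be a cocycle representing
$\alpha$ which vanishes on $Y_1$ and has $\|c\|\leq D$. Pull it back to $V$, alternate,
and average over the fibres. We obtain a cocycle $F'=F+\delta\beta'$ on $Z$ with
$\|F'\|\leq D$ and with $\beta'$ invariant under $G^+$.

We claim that $F'$, as a $\Gamma$-invariant cocycle, has a null extension of norm at most
$D$. Let $\wt Y_1\subseteq\wt X$ be the copy of the universal cover of $Y_1$ stabilized by
$\Gamma$. Extend the assignment of simplices, $\Gamma$-equivariantly, to the join of the
complex of tuples in $V$ with the singular complex of $\wt Y_1$. The pull-back of $c$ to
this join vanishes on $\wt Y_1$. Apply the morphism \eqref{eq:ivanov} for $Y_1$ in the
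second variable, and alternate and average in the first. These operations are contracting
and commute with the two augmented coboundaries. They produce a cocycle on the join of the
complexes of tuples in $Z$ and in $\Gamma$, alternating in each block. This is the same
thing as a cocycle on $Z\sqcup\Gamma$, and the claim follows. If $c$ also vanishes on
$Y_2$, the same argument applies to $s\Gamma s$.

\emph{Step 3.} Put $f_1=F'$, $f_2=-sF'$ and $\beta=\frac12(\beta'-s\beta')$. Then
$F+\delta\beta=\frac12(f_1+f_2)$, and $g\beta=\sgn(g)\beta$ for all $g\in G$. So $\beta$
vanishes on every member of $\Ss$. Evaluating on $(t_\tau,\tau)$ gives
$1+\beta(\tau)\leq D$. Using both orientations, we get $|\beta|\leq D-1$ on $\Tt$.

Finally, restrict all cochains to $\Omega_1$, or to $\Omega_1\sqcup\Gamma$, and average
over all ways of giving distinct second coordinates to the entries from $\Omega$ of a
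tuple. This operation is contracting and commutes with $\delta$ on cochains of degree at
most $n$. It gives the required cochains on $\Omega$.
\end{proof}

Assume now condition (1) of Theorem~\ref{thm:main}. Taking for $X$ the cone on $Y$, we see
that $\hb^{n-1}(Y)=0$. Let $Y_1$ be a component of $Y$, with fundamental group $\Gamma$.
Any connected $X\supseteq Y_1$ is a retract of the space obtained by attaching the other
components of $Y$ by arcs. Hence every class in $\hb^n(X)$ has a preimage of the same
seminorm in $\hb^n(X,Y_1)$. The choice $X=Y_1$ gives $\hb^n(\Gamma)=0$. By
Theorem~\ref{thm:examples}(3), this settles the case $n=2$.

Let $n\geq3$ and fix a countable free $\Gamma$-set $\Omega$. The invariant $n$-cocycles of
norm at most $1$ on $\Omega$ form a compact convex set. Those with a null extension of norm
at most $1$ form a closed convex subset. By the Krein--Milman theorem, it suffices to show
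that this subset contains every extreme point $f$.

Apply Proposition~\ref{prop:test} with $D=1+2\eta$, letting $\eta\to0$ while $\Tt_0$
exhausts $\Omega^n$. Then $\delta\beta\to0$ pointwise. Along a subsequence we obtain
$f=\frac12(f_1+f_2)$, where $\|f_1\|,\|f_2\|\leq1$ and $f_1$ has a null extension of norm
at most $1$. Since $f$ is extreme, $f=f_1$. This completes the proof of
Theorem~\ref{thm:main}.

\section{Boundedly acyclic groups and proof of Theorem~\ref{thm:bac}}

Fix $n\geq3$. We will kill all the bounded cohomology of a group while keeping a large
cochain with small coboundary.

For $N\geq2$, let $\Lambda$ be the graph on $\{1,\dots,N\}\times\ZZ$ in which two vertices
are adjacent if they lie in a common row $\{i\}\times\ZZ$ or in a common column
$\{1,\dots,N\}\times\{j\}$. Every clique lies in a row or in a column. For a group $A$,
let $A_\Lambda$ be the graph product of copies $A_u$ of $A$, $u\in\Lambda$. Put
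$A'=A_\Lambda\rtimes\ZZ$, where $\ZZ$ shifts the columns. Column $0$ generates a copy of
$A^N$, and we embed $A$ in $A'$ as its diagonal. Each row generates, together with $\ZZ$,
a copy of $A\wr\ZZ$.

\begin{lemma}\label{lem:graph}
Let $b$ be an invariant $(n-1)$-cochain on $A$ with $\|\delta b\|\leq1$ and
$\|b\|\leq B:=N/(n+1)^3$. Then $b$ extends to an invariant cochain $b'$ on $A'$ with the
same two bounds.
\end{lemma}

\begin{proof}
It suffices to define $b'$ on the $A'$-set $A'/\ZZ=A_\Lambda$. Let $\St(u)$ and $\Lk(u)$
denote stars and links in $\Lambda$. A \emph{wall} with label $u$ is a pair
$P=(u,gA_{\St(u)})$. It is a vertex of the Bass--Serre tree of
\[
A_\Lambda=A_{\St(u)}*_{A_{\Lk(u)}}A_{\Lambda\smallsetminus u}.
\]
The edges at $P$ are identified with $A$, up to left translation. Let $\pi_P(x)\in A$ be
the edge pointing to the vertex $xA_{\Lambda\smallsetminus u}$. In the Cayley graph of
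$A_\Lambda$ with respect to $\bigcup A_u$, the map $\pi_P$ changes only along
$A_u$-edges inside $gA_{\St(u)}$.

Let $P\neq P'$ be walls whose labels are equal or non-adjacent. Then $\pi_P$ has a
constant value $a$ on the coset of $P'$, and $\pi_{P'}$ has a constant value $a'$ on the
coset of $P$. Follow a path from any $x$ until it first meets one of the two cosets. This
shows that $\pi_P(x)=a$ or $\pi_{P'}(x)=a'$.

For a tuple $x$ with at least three entries, let $\Pp(x)$ be the set of walls $P$ such
that the entries of $\pi_P(x)$ are pairwise distinct. This set is finite. By the previous
paragraph its labels are distinct and form a clique. Call $x$ \emph{vertical} if these
labels lie in one column; otherwise they lie in one row. For an $n$-tuple $x$, set
\[
b'(x)=\frac1N\sum_Pb(\pi_Px)\quad\text{if $x$ is vertical},\qquad
b'(x)=0\quad\text{otherwise}.
\]
This cochain is invariant and $\|b'\|\leq B$. If $x$ consists of distinct elements of the
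diagonal, then $\Pp(x)$ consists of the $N$ walls $(u,A_{\St(u)})$ with $u$ in column $0$.
So $b'$ extends $b$.

Let $x$ be an $(n+1)$-tuple with faces $x^0,\dots,x^n$. If $\delta b(\pi_Px)\neq0$, then
$P$ belongs to every $\Pp(x^j)$. If all faces are vertical, it follows that
$|\delta b'(x)|=\frac1N|\sum_P\delta b(\pi_Px)|\leq1$.

Suppose that some face is not vertical. A wall which belongs to $\Pp(x^j)$ for no
non-vertical face contributes $\delta b(\pi_Px)/N=0$ to $\delta b'(x)$. So a wall can
contribute only if it lies in $\Pp(x^i)\cap\Pp(x^j)$ with $x^i$ vertical and $x^j$ not. A
row meets a column once, so there are at most $(n+1)^2$ such walls. Each contributes at
most $(n+1)B/N$, and again $|\delta b'(x)|\leq1$.
\end{proof}

Starting from any group $A_0$, put $A_{k+1}=A_k'$ and $\Gamma=\bigcup_kA_k$. The induction
in the next proof is modelled on that of Matsumoto and Morita \cite{MM}.

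\begin{lemma}\label{lem:acyclic}
The group $\Gamma$ is boundedly acyclic.
\end{lemma}

\begin{proof}
Let $d\geq2$ and assume that $\hb^j(\Gamma)=0$ for $0<j<d$. For any group $H$, the
Hochschild--Serre spectral sequence of $\Gamma\times H$ has
$E_1^{p,j}=\hb^j(\Gamma,\ell^\infty(H^p))$, with trivial action on the coefficients. These
terms vanish for $0<j<d$, by the open mapping theorem. Hence a class in
$\hb^d(\Gamma\times H)$ that vanishes on $\Gamma$ is pulled back from $H$. By induction on
the number of factors, a class in $\hb^d(\Gamma^N)$ that vanishes on every factor is zero.

Let $c$ be an invariant $d$-cocycle on $\Gamma$. Restrict it to the copy of $A_k^N$ and to
the $N$ copies of $A_k\wr\ZZ$ in $A_{k+1}$, and let $k\to\infty$ along an ultrafilter. We
obtain invariant cocycles $c_\infty$ on $\Gamma^N$ and $c_1,\dots,c_N$ on $\Gamma\wr\ZZ$.
The restriction of $c_\infty$ to the diagonal is $c$, and its restriction to the $i$-th
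factor is a restriction of $c_i$. But $\hb^d(\Gamma\wr\ZZ)=0$, by
Theorem~\ref{thm:examples} and Lemma~\ref{lem:primitive}. Hence $[c_\infty]=0$, and so
$[c]=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bac}]
Choose $K>3D(n+1)$. Let $A_0$ be the fundamental group of a closed oriented hyperbolic
$(n-1)$-manifold, and let $w$ be a group cycle representing its fundamental class. The
volume class is bounded \cite{Gromov}, so some invariant $(n-1)$-cocycle $b$ on $A_0$
satisfies $b(w)=K\|w\|_1$. Take $N\geq(n+1)^3\|b\|$. By Lemma~\ref{lem:graph}, $b$ extends
to a bounded invariant cochain on $\Gamma$ such that $f=\delta b$ has norm at most $1$.

By Lemma~\ref{lem:acyclic}, all bounded invariant primitives of $f$ take the same value on
$w$. They therefore have norm at least $K>n$, and Lemma~\ref{lem:primitive} shows that
$\Gamma$ does not have $(E_n)$.

Now apply Proposition~\ref{prop:test} to $f$, with $Y_1=Y_2=K(\Gamma,1)$, with $\eta=1$,
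and with $\Tt_0$ a set of representatives for the simplices of $w$. Put
$Y=Y_1\sqcup Y_2$. If $\|(j^n)^{-1}\|\leq D$, then $\alpha$ has a preimage of seminorm less
than $3D$. By Lemma~\ref{lem:primitive} we can write $f_i=\delta b_i$ with
$\|b_i\|\leq3Dn$. Then $\frac12(b_1+b_2)-\beta$ is a primitive of $f$, and its value on $w$
is at most $3D(n+1)\|w\|_1<K\|w\|_1$. This is a contradiction.
\end{proof}

\end{document}
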